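\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newenvironment{para}[1]%
  {\par\medskip\refstepcounter{lemma}\noindent\textbf{\thelemma\ #1}\ \ignorespaces}%
  {\par\medskip}

\newcommand{\F}{\mathbf{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\so}{\mathsf{s}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\blk}[4]{\begin{array}{|c|c|}\hline #1&#2\\ \hline #3&#4\\ \hline\end{array}}
\newcommand{\tile}[5]{\put(#1,#2){\framebox(#3,#4){\scriptsize $#5$}}}

\title{Note on the word problem for double semigroups}
\author{Claude}
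\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a normal form for the free double semigroup, and thereby determine
  every equation that follows from two associative laws and the interchange
  law.  The decisive quantity is the number of tiles on the border of an
  expression which are not corners.  If no tile spans the expression, and there
  are three such tiles, not all on one side, then the whole interior is
  commutative.  The remaining cases are described exactly.  It follows that the
  permutations which leave an expression unchanged always form a product of
  symmetric groups, and that the generating series of the free double semigroup
  on one letter satisfies an explicit quadratic equation.  One dimension up, we
  remove the units from Kock's theorem on strictly associative two-fold
  monoidal categories.
\end{abstract}

\section{Introduction and results}

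\begin{para}{Commutativity without units.}
  A \emph{double semigroup} is a set with two associative multiplications,
  written $x|y$ ($x$ to the left of $y$) and $x/y$ ($x$ above $y$), such that
  \[
    (x|y)/(z|w) = (x/z)|(y/w) .
  \]
  When there are units, the two multiplications agree and are commutative, by
  the argument of Eckmann and Hilton~\cite{EH}.  Without units this fails.
  Nevertheless Kock~\cite[Prop.~2.3]{Kock} found that two adjacent central
  entries of a $4\times4$ array can always be transposed.  He deduced that
  cancellative double semigroups and inverse double semigroups are commutative.
  In both cases the two multiplications also agree.  For the first case see
  \cite[Prop.~3.2.4]{DeWolf}, an argument attributed to Selinger in~\cite{BM};
  the second is due to DeWolf and Pronk~\cite{DP}.
\end{para}

\begin{para}{Nine variables, ten variables.}
  Bremner and Madariaga~\cite{BM} searched by computer for shorter laws of this
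  kind.  They showed that there is none in eight or fewer variables, and that in
  nine variables there are exactly sixteen classes of expressions which admit a
  nontrivial permutation.  Bagherzadeh and Bremner~\cite{BB} began the
  classification in ten variables.  They point out the main obstacle: one has
  normal forms modulo associativity alone, and modulo interchange alone, but no
  convenient one modulo both.  (For the enumeration modulo interchange alone,
  see~\cite{ABB}.)

  The purpose of this note is to supply such a normal form, and so to carry out
  the classification in any number of variables.
\end{para}

\begin{para}{Pillars, beams and pegs.}
  Picture an expression as a rectangle cut into tiles.  Call a tile a
  \emph{pillar} if it touches both the north and the south side, and a
  \emph{beam} if it touches both the west and the east side.  A pillar or a beam
  cuts the expression into pieces which never interact, so the real question
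  concerns expressions having neither.  We call these \emph{framed}.  A framed
  expression has four distinct corner tiles $a,b,c,d$, and we call its other
  border tiles \emph{pegs}.  Up to symmetry, the pegs can be distributed in four
  ways, of which these are examples:
  \begin{center}
  \setlength{\unitlength}{1.6pt}
  \begin{picture}(48,42)(-6,-10)
    \tile{0}{15}{10}{15}{a}\tile{10}{15}{16}{15}{M}\tile{26}{15}{10}{15}{b}
    \tile{0}{0}{18}{15}{c}\tile{18}{0}{18}{15}{d}
    \put(18,-6){\makebox(0,0){\small (a)}}
  \end{picture}
  \begin{picture}(48,42)(-6,-10)
    \tile{0}{15}{12}{15}{a}\tile{0}{0}{12}{15}{c}
    \tile{12}{20}{12}{10}{t}\tile{12}{10}{12}{10}{M}\tile{12}{0}{12}{10}{u}
    \tile{24}{15}{12}{15}{b}\tile{24}{0}{12}{15}{d}
    \put(18,-6){\makebox(0,0){\small (b)}}
  \end{picture}
  \begin{picture}(48,42)(-6,-10)
    \tile{0}{20}{12}{10}{a}\tile{0}{10}{12}{10}{l}\tile{0}{0}{12}{10}{c}
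    \tile{12}{20}{12}{10}{t}\tile{12}{10}{12}{10}{X}
    \tile{24}{10}{12}{20}{b}\tile{12}{0}{24}{10}{d}
    \put(18,-6){\makebox(0,0){\small (c)}}
  \end{picture}
  \begin{picture}(48,42)(-6,-10)
    \tile{0}{15}{12}{15}{a}\tile{0}{0}{12}{15}{c}
    \tile{12}{20}{12}{10}{t}\tile{12}{10}{12}{10}{X}\tile{12}{0}{12}{10}{u}
    \tile{24}{20}{12}{10}{b}\tile{24}{10}{12}{10}{r}\tile{24}{0}{12}{10}{d}
    \put(18,-6){\makebox(0,0){\small (d)}}
  \end{picture}
  \end{center}
  Here lower-case letters are tiles, and capitals are arbitrary expressions.
  The main result says, in short:
  \begin{quote}
    \textbf{Theorem~\ref{main}.}  \itshape In the free double semigroup, a
    framed expression is completely described by its border together with the
    following data.
    \begin{itemize}
      \item[\upshape(a)] If all pegs are on one side: the smaller element $M$.
      \item[\upshape(b)] If there are just two pegs, on opposite sides: the
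      smaller element $M$.
      \item[\upshape(c)] If there are just two pegs, on adjacent sides: the
      multiset of interior letters, and two distinguished letters in it.
      \item[\upshape(d)] In every other case: the multiset of interior letters.
    \end{itemize}
  \end{quote}
  Applied recursively, this is a normal form, computable in polynomial time.

  Kock's array has eight pegs and falls under (d).  So does every $m\times n$
  array with $m,n\geq 3$.  In case (d), the interior tiles may be permuted at
  will, and also the way they are bracketed and multiplied is immaterial.  The
  proof is a Tower of Hanoi game with no restriction on the order of the discs:
  interior tiles can be stacked on the pegs and carried from one peg to another,
  and three pegs are enough to sort them.  The elementary slidings used, and the
  invariance of the border, come from~\cite{Kock}.  Cases (a), (b) and (c) need
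  further invariants, to show that nothing else can happen.
\end{para}

\begin{para}{All commutativity laws.}
  The theorem attaches to each expression in distinct letters some disjoint sets
  of letters, which we call its \emph{pools}.
  \begin{quote}
    \textbf{Corollary~\ref{groups}.}  \itshape The permutations of the letters
    which leave the value of the expression unchanged in every double semigroup
    form the product of the symmetric groups on its pools.
  \end{quote}
  The numbers found by machine in~\cite{BM} can now be read off: $9$ is four
  corners, three pegs and two interior tiles, and $16=\binom63-4$ counts the
  ways to put three pegs on four sides without putting all on one.  We can also
  count the elements of the free double semigroup on one letter
  (Proposition~\ref{count}).  By number of tiles, the sequence begins
  \[
    1,\ 2,\ 6,\ 21,\ 78,\ 298,\ 1158,\ 4549,\ 18059,\ 72531 .
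  \]
\end{para}

\begin{para}{Two-fold monoidal categories.}
  Kock used his identity to prove that a two-fold monoidal category with strict
  associativity, strict interchange and weak units carries a symmetry with
  $\sigma_{X,X}=\id$ \cite[Prop.~3.2]{Kock}.  His proof uses the unit
  constraints.  With the normal form at hand, they can be dispensed with:
  \begin{quote}
    \textbf{Proposition~\ref{cat}.}  \itshape Let $\CC$ be a double semigroup in
    $\Cat$ with objects $I$ and $J=J_1/J_2$ such that the functors $I/{-}$,
    ${-}/I$, $J|{-}$ and ${-}|J$ are fully faithful.  Then $\CC$ is equivalent
    to a strictly commutative semigroup in $\Cat$, by a functor which takes both
    multiplications strictly to the given one.
  \end{quote}
\end{para}

\section{Frames}

\begin{para}{Terms and moves.}
  Fix a set of \emph{letters}.  A \emph{term} is a fully bracketed expression
  built from letters with $|$ and $/$.  Its \emph{tiles} are the occurrences of
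  letters in it.  A \emph{move} is one application of an associative law or of
  the interchange law to a subterm.  A move takes tiles to tiles, so a tile can
  be followed through a computation.  The free double semigroup $\F$ is the set
  of terms modulo moves, and the sign $=$ will mean equality in $\F$.  We put
  $\F^1=\F\cup\{\varnothing\}$, where $\varnothing$ indicates a factor to be
  omitted.  The interchange law is only ever applied to four nonempty entries.

  For $P,Q,R,T\in\F$ we have the \emph{block}
  \[
    \blk PQRT \;=\; (P|Q)/(R|T) \;=\; (P/R)|(Q/T) .
  \]
  By associativity, a horizontal factor can be \emph{slid} between the two
  entries of a row, and a vertical factor between the two entries of a column.
  For instance,
  \[
    \blk{P|Z}{Q}{R}{T} \;=\; \blk{P}{Z|Q}{R}{T}\;, \qquad
    \blk{P/Z}{Q}{R}{T} \;=\; \blk{P}{Q}{Z/R}{T}\;.
  \]

  The eight symmetries of the square act on terms, by reversing or exchanging
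  the multiplications, and they take moves to moves.  So every statement below
  holds together with its rotations and reflections, and we use these freely.
\end{para}

\begin{para}{The border.}\label{border}
  A term $U$ has four \emph{side words} $\nn(U)$, $\so(U)$, $\ww(U)$, $\ee(U)$.
  For a single tile, each of them is that tile.  For products,
  \[
  \begin{array}{llll}
    \nn(X|Y)=\nn(X)\nn(Y), & \so(X|Y)=\so(X)\so(Y), &
    \ww(X|Y)=\ww(X), & \ee(X|Y)=\ee(Y),\\
    \ww(X/Y)=\ww(X)\ww(Y), & \ee(X/Y)=\ee(X)\ee(Y), &
    \nn(X/Y)=\nn(X), & \so(X/Y)=\so(Y).
  \end{array}
  \]
  One checks at once that moves preserve these words.  Together they form the
  \emph{border}.  Tiles outside the border are \emph{interior}.  The
  \emph{content} of $U$ is the multiset of letters on its interior tiles.

  A tile is on the north side exactly when the path to it from the root of $U$
  never enters the lower factor of a vertical product.  This has three
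  consequences.  First, two adjacent sides have exactly one tile in common,
  their \emph{corner}.  Second:
  \begin{itemize}
    \item[$(*)$] if a subterm $K$ meets the north side of $U$, then the tiles of
    $K$ on that side are those of $\nn(K)$, and they are consecutive in $\nn(U)$.
  \end{itemize}
  Third, a tile is a \emph{pillar} (it lies on both the north and the south
  side) exactly when the path to it passes through horizontal products only.
  Likewise for a \emph{beam} (both west and east) and vertical products.  In
  particular, only a one-tile term has both a pillar and a beam.
\end{para}

\begin{lemma}\label{peel}
  \begin{itemize}
    \item[\upshape(i)] If $p$ is a pillar of $U$, then $U$ can be rebracketed as
    $X|p|Y$, and the elements $X,Y\in\F^1$ are unchanged by moves.
    \item[\upshape(ii)] If $\ww(U)$ is a single tile $p$, then $U=p|Y$ with
    $Y\in\F^1$.  If in addition $\nn(U)$ or $\so(U)$ is a single tile, then $U=p$.
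    \item[\upshape(iii)] If $p$ is a letter and $p|X=p|Y$ with $X,Y\in\F^1$, then
    $X=Y$.
    \item[\upshape(iv)] A term without pillars is equal to a vertical product.
  \end{itemize}
\end{lemma}

\begin{proof}
  (i) Let $X$ and $Y$ be the horizontal products of the subterms branching off
  to the left and to the right of the path from the root to $p$.  A move at a
  subterm not containing $p$ takes place inside one of these branches.  A
  subterm containing $p$ has $p$ as a pillar.  The two sides of the interchange
  law and of vertical associativity have no pillars, so a move at such a subterm
  is a horizontal reassociation.  This at most rebrackets $X$ and $Y$.

  (ii) The tile $p$ is both the north-west and the south-west corner, hence a
  pillar.  In (i), $X$ is empty since $p$ is on the west side.  A nonempty $Y$
  contributes to both $\nn(U)$ and $\so(U)$.

  (iii) In both terms $p$ is the only tile on the west side, so a sequence of
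  moves takes the one $p$ to the other.  Now apply (i).

  (iv) We use induction.  The term is not a single tile, and if it is a vertical
  product we are done.  If it is $X|Y$, then $X$ and $Y$ have no pillars, so
  $X=P/R$ and $Y=Q/T$.  Hence $X|Y=(P|Q)/(R|T)$.
\end{proof}

\begin{para}{Framed terms and frames.}
  A term is \emph{framed} if it has no pillars and no beams.  Every block is
  framed.  Conversely, a framed term is equal to a vertical product $X/Y$, in
  which $X$ and $Y$ have no beams and so are equal to horizontal products.  Thus
  it is equal to a block.  The north-west, north-east, south-west and south-east
  corners of a framed term are distinct, and will be called $a,b,c,d$.  Every
  other border tile lies on exactly one side, and is called a \emph{peg}.

  Given \emph{corner entries} $A,B,C,D\in\F$ and \emph{side entries}
  $N,E,S,W\in\F^1$, we define the \emph{frame}
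  \begin{equation}\label{frame}
    \begin{bmatrix} A&N&B\\ W&&E\\ C&S&D\end{bmatrix}
    \;:=\; \blk{A|N}{B/E}{W/C}{S|D}\;.
  \end{equation}
  This definition is compatible with rotation by a quarter turn.  By sliding, the
  frame is successively equal to
  \begin{gather}
    \blk{A}{N|(B/E)}{W/C}{S|D} \;=\; \blk{A/W}{N|(B/E)}{C|S}{D}
    \;=\; \blk{(A/W)|N}{B/E}{C|S}{D} \label{third}\\[4pt]
    =\; \blk{(A/W)|N}{B}{C|S}{E/D} \;=\; \blk{A/W}{N|B}{C|S}{E/D}\;. \notag
  \end{gather}
  The last block is the mirror image of the definition.  Hence the frame
  construction is compatible with all eight symmetries.

  It is clear from \eqref{frame} that the pair of entries $(A|Z,\,N)$ can be
  replaced by $(A,\,Z|N)$.  By symmetry, $(A/Z,\,W)$ can be replaced by
  $(A,\,Z/W)$, and similarly at the other corners.  We call this \emph{passing}
  a factor between a corner and a side.
\end{para}

\begin{para}{Segments and loading.}
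  A \emph{segment} of the north side of a frame is an element $N'\in\F$ in a
  given factorisation $N=N_1|N'|N_2$, where $N_1,N_2\in\F^1$.  To \emph{load}
  $Z\in\F$ on this segment is to replace $N'$ by $N'/Z$.  Segments of the other
  sides are defined symmetrically, and loading always takes place towards the
  centre: it gives $Z/S'$, $W'|Z$ and $Z|E'$.
\end{para}

\begin{lemma}[Transfer]\label{transfer}
  Take two segments on different sides of a frame.  Loading $Z$ on the first
  gives the same element of $\F$ as loading $Z$ on the second.
\end{lemma}

\begin{proof}
  We may pass the rest of the two sides into the corners, and pass it back
  afterwards.  So assume that each segment is a whole side.  By symmetry there
  are two cases.

  Suppose the sides are $N$ and $W$.  By \eqref{third}, and by two slidings in
  \eqref{frame}, every frame is equal to both
  \[
    \blk{(A/W)|N}{B/E}{C|S}{D} \qquad\text{and}\qquad
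    \blk{(A|N)/W}{B/E}{C|S}{D}\;.
  \]
  Load $Z$ on $N$ in the first block, and on $W$ in the second.  The results
  agree, because $(A/W)|(N/Z)=(A|N)/(W|Z)$.

  Suppose the sides are $N$ and $S$.  Apply interchange to the left column of the
  first of these two blocks.  This shows that the frame equals
  $(A/W/C)\,|\,(N/S)\,|\,(B/E/D)$.  Now use $(N/Z)/S=N/(Z/S)$.
\end{proof}

The \emph{bare frame} of a framed term has corner entries $a,b,c,d$.  Its entries
$N$ and $S$ are the horizontal products of the pegs on those sides, and $W$ and $E$
are the vertical products of the pegs on those sides.  It depends only on the
border, and each peg is a segment of it.

\begin{lemma}\label{strip}
  Let $U$ be a framed term with pegs on at least two sides, and let $t$ be a peg.
  Then $U$ is equal to its bare frame with some $X\in\F^1$ loaded on $t$.
\end{lemma}

\begin{proof}
  Write $U$ as a block, that is, as a frame with empty sides.  As long as a
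  corner entry is a product, pass a factor of it to a side.  We end with a frame
  whose corner entries are $a,b,c,d$.  Its north word is $a\,\nn(N)\,b$, so $N$
  is nonempty exactly when there are north pegs, and likewise for the other sides.

  Say $t$ is on the north side.  If $N$ is not a horizontal product of tiles, it
  has a segment $N'/Z$.  Transfer $Z$ to another nonempty side.  This decreases
  the number of tiles in $N$, so after some steps $N$ is the product of the north
  pegs.  Now strip the other sides in the same way, each time transferring $Z$
  to the segment formed by $t$ and what has been loaded on it so far.
\end{proof}

\section{The normal form}

\begin{para}{The ends of the interior.}
  Let $U^\circ$ be the term obtained from $U$ by erasing the border tiles.  It is
  empty if there are no interior tiles.  Its class in $\F^1$ is in general not
  preserved by moves.  When $U$ is framed, with one north peg, one west peg and
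  no others, the \emph{ends} of $U$ are the ordered pair of letters at the
  north-east and the south-west corner of $U^\circ$.  (If $U^\circ$ is empty,
  there are no ends.)
\end{para}

\begin{theorem}\label{main}
  A term with pillars is equal to $X_0|p_1|X_1|\cdots|p_k|X_k$ for unique letters
  $p_i$ and unique elements $X_i\in\F^1$ without pillars.  The same holds for
  beams and vertical products.

  Let $U$ and $V$ be framed terms with the same border.  Up to symmetry, exactly
  one of the following cases occurs.
  \begin{itemize}
    \item[\upshape(a)] All pegs, if any, are on the north side.  Then
    $U=(a|M|b)/(c|d)$ for a unique $M\in\F^1$.
    \item[\upshape(b)] There are two pegs, $t$ on the north and $u$ on the south
    side.  Then $U=(a/c)\,|\,(t/M/u)\,|\,(b/d)$ for a unique $M\in\F^1$.
    \item[\upshape(c)] There are two pegs, $t$ on the north and $l$ on the west
    side.  Then $U=V$ if and only if $U$ and $V$ have the same content and the
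    same ends.
    \item[\upshape(d)] There are at least three pegs, not all on one side.  Then
    $U=V$ if and only if $U$ and $V$ have the same content.
  \end{itemize}
\end{theorem}

The first paragraph follows from Lemma~\ref{peel}(i), applied to the pillars from
left to right.  Moves preserve the content, so this condition is necessary in (c)
and (d).  We treat the four cases in reverse order.

\begin{proof}[Proof of (d)]
  A \emph{position} assigns to each peg a finite list of elements of $\F$, called
  items.  Its \emph{value} is the bare frame with the items of each list loaded in
  turn on the corresponding peg.  By Lemma~\ref{strip}, both $U$ and $V$ are
  values of positions.  It is enough to show that the value depends only on the
  multiset of all letters occurring in the items.

  Step 1: the last item of any list can be carried to the end of any other list
  without changing the value.  If the two pegs are on different sides, this is
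  Lemma~\ref{transfer}.  If they are on the same side, go by way of a peg on
  another side.

  Step 2: the value depends only on the multiset of items.  Choose three pegs,
  and carry all items to the second and third.  Any desired item can now be
  uncovered, by shifting those after it between the second and third pegs, and
  then carried to the first peg.  So we can collect all the items on the first
  peg in any prescribed order.

  Step 3: an item $Z|Z'$ can be replaced by the two items $Z$ and $Z'$.  If there
  is a west or an east peg, put the item there, and the claim is associativity.
  Otherwise there are both north and south pegs, and one of these sides, say the
  north, has two consecutive pegs.  Let $T$ and $T'$ be these two pegs with their
  loads, after the item has been put last on a south peg.  Transfer the item to
  the segment $T|T'$, and use
  \[
    (T|T')/(Z|Z') = (T/Z)\,|\,(T'/Z') .
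  \]
  The hypothesis of (d) is symmetric, so an item $Z/Z'$ can be split as well.

  By Step 3 we may assume that all items are letters, and Step 2 concludes.
\end{proof}

\begin{proof}[Proof of (c)]
  The side words are $\nn=atb$, $\ww=alc$, $\ee=bd$ and $\so=cd$.

  Step 1: moves preserve the ends.  The reflection exchanging north and west also
  exchanges the two ends, so it is enough to consider the north-east corner of
  $U^\circ$.  Let a move replace a subterm $K$ by $K'$.  In this step, ${}^\circ$
  means erasing the border tiles of $U$.  It suffices to show that $K^\circ$ and
  $K'^\circ$, if nonempty, have the same north-east corner.  For an associativity
  move they differ at most by a reassociation, and this is clear.

  So let $K$ and $K'$ be $(P|Q)/(R|T)$ and $(P/R)|(Q/T)$, in either order.  After
  erasure, the north-east corner of the first is that of the first nonempty term
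  in the list $Q^\circ,P^\circ,T^\circ,R^\circ$.  For the second, the list is
  $Q^\circ,T^\circ,P^\circ,R^\circ$.  We therefore need only show that if
  $Q^\circ$ is empty, then so is $P^\circ$ or $T^\circ$.

  Suppose that $Q$ consists of border tiles of $U$.  These do not belong to
  $\ww(K)$ or $\so(K)$, so by $(*)$ the subterm $K$ meets the north or the east
  side of $U$.  All four side words of $K$ have length at least two.
  \begin{itemize}
    \item If $K$ meets the east side, then $\ee(K)=bd$.  So $K$ meets the south
    side, and $\so(K)=cd$.  Hence $\ee(T)=\so(T)=d$, and $T$ is the tile $d$ by
    Lemma~\ref{peel}(ii).
    \item If $K$ does not meet the east side, then $\nn(K)=at$, so $K$ meets the
    west side.  It does not meet the south side, since $\so(K)$ would then contain
    $d$.  So $\ww(K)=al$.  Hence $\nn(P)=\ww(P)=a$, and $P$ is the tile $a$.
  \end{itemize}

  Step 2: content and ends determine the element.  For $Z_1,\dots,Z_n\in\F$, let
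  $\langle Z_1,\dots,Z_n\rangle$ be the frame with corners $a,b,c,d$ and sides
  $N=t/Z_1/\cdots/Z_n$ and $W=l$.  By Lemma~\ref{transfer}, it is also equal to
  the frame with $N=t$ and $W=l|Z_n|\cdots|Z_1$.  These two descriptions give
  \begin{equation}\label{split}
    \langle\dots,X/Y,\dots\rangle = \langle\dots,X,Y,\dots\rangle
    = \langle\dots,Y|X,\dots\rangle .
  \end{equation}
  By Lemma~\ref{strip} and \eqref{split}, we have $U=\langle x_1,\dots,x_n\rangle$
  for some letters $x_i$.  Erasing the border of this frame leaves
  $x_1/\cdots/x_n$.  So by Step 1 the ends of $U$ are $(x_1,x_n)$.  Finally,
  \eqref{split} and the interchange law give
  \begin{align*}
    \langle\dots,p,x,y,q,\dots\rangle
    &= \langle\dots,(x|p)/(q|y),\dots\rangle\\
    &= \langle\dots,(x/q)|(p/y),\dots\rangle
     = \langle\dots,p,y,x,q,\dots\rangle .
  \end{align*}
  Hence $x_2,\dots,x_{n-1}$ can be permuted arbitrarily.
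\end{proof}

For the last two cases we need a way of constructing invariants from blocks.

\begin{lemma}\label{blocks}
  Let $\varphi(P,Q,R,T)$ be a function defined on the quadruples in $\F$ whose
  block has a given border.  Suppose that $\varphi$ is unchanged when a row is
  replaced by a pair with the same horizontal product, and when a column is
  replaced by a pair with the same vertical product.  Then $\varphi$ depends only
  on the value of the block in $\F$.
\end{lemma}

\begin{proof}
  We define $\varphi$ on framed terms with the given border.  For a term $X/Y$,
  use Lemma~\ref{peel}(iv) to write $X=P|Q$ and $Y=R|T$, and take
  $\varphi(P,Q,R,T)$.  By the hypothesis on rows, this depends only on the
  elements $X,Y\in\F$.  For a term $X|Y$ proceed in the same way with columns.

  Moves inside $X$ or $Y$ then do not change $\varphi$.  Neither does an
  interchange at the root, since the same quadruple serves for both terms.
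  Consider a reassociation of $X/Y/Z$ at the root, and write $X=X_1|X_2$,
  $Y=Y_1|Y_2$ and $Z=Z_1|Z_2$.  The two values are
  \[
    \varphi(X_1/Y_1,\;X_2/Y_2,\;Z_1,\;Z_2) \quad\text{and}\quad
    \varphi(X_1,\;X_2,\;Y_1/Z_1,\;Y_2/Z_2) ,
  \]
  and they agree by the hypothesis on columns.  Horizontal reassociation is
  symmetric.
\end{proof}

\begin{proof}[Proof of (a)]
  Take any block with entries $P,Q,R,T$ and the given border.  Since $\ww=ac$,
  $\ee=bd$ and $\so=cd$, Lemma~\ref{peel}(ii) gives $R=c$, $T=d$ and $P|Q=a|M|b$
  for some $M\in\F^1$.  This proves existence.

  By Lemma~\ref{peel}(iii), $M$ is determined by $P|Q$.  Put
  $\varphi(P,Q,R,T)=M$.  This is unchanged by a replacement of a row.  A column
  admits no replacement other than itself, because its lower entry is prescribed
  and $P/c=P'/c$ implies $P=P'$, and likewise for $Q/d$.  By Lemma~\ref{blocks},
  $M$ depends only on the element $U$.
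\end{proof}

\begin{proof}[Proof of (b)]
  The side words are $\nn=atb$, $\so=cud$, $\ww=ac$ and $\ee=bd$.  For any block
  with this border, Lemma~\ref{peel}(ii) and (iii) give
  \[
    P|Q = a\,|\,(t/X)\,|\,b , \qquad R|T = c\,|\,(Y/u)\,|\,d ,
  \]
  with $X,Y\in\F^1$ determined by $P|Q$ and $R|T$.  By interchange, the block
  equals $(a/c)\,|\,(t/X/Y/u)\,|\,(b/d)$.  This proves existence, with $M=X/Y$.
  Every $M$ arises from such a block, with $X=M$ and $Y=\varnothing$.  So for
  uniqueness it is enough to check that $\varphi(P,Q,R,T)=X/Y$ satisfies the
  hypotheses of Lemma~\ref{blocks}.

  For rows this is clear.  By symmetry it remains to replace the left column
  $(P,R)$ by $(P',R')$, where $P/R=P'/R'$.  Note that $\nn(P)=\nn(P')$ and
  $\so(R)=\so(R')$.  If $\nn(P)=a$, then $P=a=P'$, and so $R=R'$ by
  Lemma~\ref{peel}(iii).  If $\so(R)=c$, then similarly nothing changes.
  Otherwise $\nn(P)=at$ and $\so(R)=cu$.  Then $Q=b$ and $T=d$, so
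  $P=a|(t/X)$ and $R=c|(Y/u)$, and
  \[
    P/R = (a/c)\,|\,(t/X/Y/u) .
  \]
  The same holds for $P'/R'$.  This is a framed element whose pegs, if any, are
  all on the east side.  By case (a), rotated, it determines $X/Y$.
\end{proof}

\begin{para}{The algorithm.}
  The theorem assigns to each term a list of data.  The list consists of letters,
  words, multisets, and smaller elements $X_i$ or $M$, which are treated
  recursively.  Two terms are equal in $\F$ exactly when the resulting nested
  lists coincide.  Pillars, beams, border, content and ends are read directly
  from the term.  The element $M$ is read from any block decomposition, and the
  proof of Lemma~\ref{peel}(iv) produces one in polynomial time.  The smaller
  terms have disjoint sets of tiles, and each stage removes at least one tile, so
  a term with $n$ tiles needs at most $n$ stages.  Thus the word problem is solved
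  in polynomial time.
\end{para}

\section{Commutativity, counting and cancellation}

\begin{para}{Pools.}
  Let $U$ be a term in which no letter is repeated.  We define its \emph{pools}
  by recursion.  The empty term has none.  If $U$ has pillars or beams, its pools
  are those of the $X_i$.  In cases (a) and (b) they are the pools of $M$.  In
  case (c) there is one pool, consisting of the interior letters other than the
  ends.  In case (d) there is one pool, consisting of all the interior letters.
\end{para}

\begin{cor}\label{groups}
  Let $U$ be a term without repeated letters, and let $\sigma$ be a permutation of
  its letters.  The equation $\sigma U=U$ holds in every double semigroup if and
  only if $\sigma$ maps each pool to itself and fixes all other letters.
\end{cor}

\begin{proof}
  The data of Theorem~\ref{main} for $\sigma U$ are obtained by applying $\sigma$
  to the data for $U$.  So $\sigma U=U$ if and only if $\sigma$ fixes each pillar,
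  beam, border letter and end occurring in these data, and satisfies
  $\sigma X_i=X_i$ or $\sigma M=M$ where applicable.  Conclude by induction.
\end{proof}

\begin{para}{The shortest laws.}
  A pool with two letters needs at least $4+3+2=9$ tiles in case (d), and at least
  $4+2+4=10$ tiles in case (c).  So no term with eight or fewer tiles admits a
  nontrivial permutation.  A term with nine tiles admits one exactly when it is
  itself in case (d), with three pegs and two interior tiles.  Up to moves and
  renaming, it is then determined by the number of pegs on each side, and there
  are $\binom63-4=16$ possibilities.  This reproves the results of~\cite{BM}
  without a computer.  The shortest law in case (c) transposes $x$ and $y$ in
  \[
    (a/l/c)\;\big|\;\big(((t/p/x/y/q)\,|\,b)\,/\,d\big) ,
  \]
  and no other nontrivial permutation of this term is valid.
\end{para}

\begin{prop}\label{count}
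  Let $f_n$ be the number of elements with $n$ tiles in the free double semigroup
  on one letter, and put $y=1+\sum_{n\geq1}f_nz^n$.  Then
  \[
    \frac{2y}{1+zy} = 1-z+y+m ,
  \]
  where
  \begin{align*}
    m &= z^4\Big( 1+4(y-1)+2z^2y+\frac{4z^2}{1-z}+\frac{k}{1-z}\Big), \\
    k &= \frac1{(1-z)^4}-1-\frac{4z}{1-z}-6z^2 .
  \end{align*}
  In particular, $y$ satisfies a quadratic equation over $\mathbb{Q}(z)$.
\end{prop}

\begin{proof}
  We first check that $m$ counts the framed elements.  The factor $z^4$ accounts
  for the corners.  Case (a) contributes $1$ when there are no pegs, and $y-1$
  for each of the four sides.  Case (b) contributes $z^2y$ for each of the two
  pairs of opposite sides.  In cases (c) and (d) there is exactly one element for
  each border and each number of interior tiles, since any number of tiles can be
  loaded on a peg.  The borders in these two cases are counted by $4z^2$ and by
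  $k$ respectively.

  Let $g$ count the elements of $\F^1$ without pillars.  By symmetry it also
  counts those without beams.  The first part of Theorem~\ref{main} gives
  $y=g/(1-zg)$, that is, $g=y/(1+zy)$.  Every element of $\F^1$ except the letter
  itself lacks pillars or lacks beams, and those lacking both are counted by
  $1+m$.  Hence $y-z=2g-(1+m)$.
\end{proof}

The equation determines $y$ coefficient by coefficient, and gives the values
listed in the Introduction.  The same proof counts the elements in which each of
$n$ given letters occurs once; their number is the dimension in arity $n$ of the
operad studied in~\cite{BB}.  For this, read $y$ as an exponential generating
series, and replace the last two summands in the bracket defining $m$ by
$4z^2(1+z+z^2e^z)$ and $ke^z$.

\begin{cor}\label{cancel}
  Suppose a double semigroup has elements $i$ and $j=j_1/j_2$ such that the four
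  maps $i/{-}$, ${-}/i$, $j|{-}$ and ${-}|j$ are injective.  Then the two
  multiplications agree and are commutative.
\end{cor}

\begin{proof}
  The map
  \begin{equation}\label{Phi}
    \Phi(x) = j\,|\,(i/x/i)\,|\,j\,|\,j
  \end{equation}
  is injective.  As a term in $i,j_1,j_2,x$, it is framed, with two north pegs,
  two south pegs, and $x$ in the interior.  By Theorem~\ref{main}(d), we have
  $\Phi(x|y)=\Phi(y|x)=\Phi(x/y)$.
\end{proof}

It is remarked in~\cite{Kock} that commutativity follows if some element is
cancellable together with its powers in both directions.  Taking $j=i/i$, we see
that one square is enough.  Some hypothesis on a product is needed: in $\F$ every
letter is cancellable from all four sides, by Lemma~\ref{peel}(iii), and yet $\F$
is not commutative.

\section{Double semigroups in $\Cat$}

\begin{para}{The setting.}
  A double semigroup in $\Cat$ is a small category $\CC$ with two functors
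  $\CC\times\CC\to\CC$ which satisfy the associative laws and the interchange law
  strictly.  The arrows of $\CC$ then form an ordinary double semigroup, so
  Theorem~\ref{main} applies to them.  We identify objects with identity arrows.
  The idea of surrounding an object by cancellable ones, and transporting
  equalities back along the resulting functor, is taken from \cite[\S3]{Kock}.
\end{para}

\begin{prop}\label{cat}
  Let $\CC$ be a double semigroup in $\Cat$ with objects $I$ and $J=J_1/J_2$ such
  that $I/{-}$, ${-}/I$, $J|{-}$ and ${-}|J$ are fully faithful.  Then there are
  a category $\DD$ with a strictly associative and strictly commutative
  multiplication $\otimes$, and an equivalence $\pi:\CC\to\DD$, such that
  \[
    \pi(f|h)=\pi f\otimes\pi h=\pi(f/h)
  \]
  for all arrows $f$ and $h$.
\end{prop}

\begin{proof}
  Define functors $\Phi_k:\CC\to\CC$ by $\Phi_0(f)=J\,|\,(I/f/I)\,|\,J\,|\,J$, as
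  in \eqref{Phi}, and $\Phi_{k+1}(f)=\Phi_k(f)|J$.  They are fully faithful.
  Write $f\equiv g$ if $\Phi_kf=\Phi_kg$ for some $k$, and hence for all larger
  $k$.  This is an equivalence relation on arrows.

  Step 1: let $w$ be any one of $f|h$, $h|f$, $f/h$ and $h/f$.  Then
  \[
    \Phi_{k+2}(w) = \Phi_k(f)\,|\,(J_1/h/J_2)\,|\,J .
  \]
  Indeed, as terms in $I,J_1,J_2,f,h$, both sides are framed, with the same
  border and with content $\{f,h\}$, so Theorem~\ref{main}(d) applies.  It follows
  that the four products are equivalent to each other, and that their class
  depends on $f$ only through the class of $f$.  By exchanging $f$ and $h$, the
  same holds for $h$.

  Step 2: let $\CC_\infty$ be the colimit of the sequence
  $\CC\to\CC\to\cdots$ in which each functor is ${-}|J$.  Since these functors
  are fully faithful, so is the canonical functor $\iota:\CC\to\CC_\infty$ from
  the first term.  Put $\pi=\iota\Phi_0$, and let $\DD$ be the full subcategory
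  on the objects $\pi X$.  Then $\pi:\CC\to\DD$ is fully faithful and surjective
  on objects.  So it is an equivalence, and it is surjective on arrows and on
  composable pairs of arrows.  Moreover $\pi f=\pi g$ exactly when $f\equiv g$.

  Step 3: by Step 1, the formula $\pi f\otimes\pi h=\pi(f|h)$ is well defined,
  associative and commutative, and agrees with $\pi(f/h)$.  It defines a functor
  $\DD\times\DD\to\DD$, because $|$ is a functor, and identities and composable
  pairs lift along $\pi$.
\end{proof}

\begin{cor}\label{sym}
  Under the same hypotheses, the two multiplications of $\CC$ are naturally
  isomorphic, and each has a symmetry $\sigma$ with $\sigma_{X,X}=\id$.
\end{cor}

\begin{proof}
  The objects $X|Y$, $Y|X$, $X/Y$ and $Y/X$ have the same image under $\pi$.  So
  between any two of them there is a unique arrow which $\pi$ sends to an
  identity, and it is invertible.  Naturality, the symmetry axioms and the
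  equation $\sigma_{X,X}=\id$ all hold after applying $\pi$.  Since $\pi$ is
  faithful, they hold in $\CC$.
\end{proof}

\begin{para}{Weak units.}
  Suppose that the two multiplications have weak units $I_h$ and $I_v$.
  Multiplication by each of them, from either side in its own direction, is then
  isomorphic to the identity functor.  Furthermore $I_h\simeq I_v$
  \cite[\S3]{Kock}.  Take $I=J_1=J_2=I_v$.  Then $J\simeq I_v\simeq I_h$, so the
  four functors of Proposition~\ref{cat} are equivalences.  Thus
  Corollary~\ref{sym} contains \cite[Prop.~3.2]{Kock} as the special case in which
  units exist.
\end{para}

\end{document}
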